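\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\numberwithin{equation}{section}
\title[One test function for integral volume criteria]{One Test Function for the Elliptic and Parabolic Integral Volume Criteria on Complete Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\makeatletter
\@ifundefined{subjclassname@2020}{%
  \@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}%
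}{}
\makeatother
\subjclass[2020]{Primary 35B53; Secondary 35J92, 35K92, 58J35}
\keywords{Liouville theorems, $p$-Laplacian, Fujita exponent, volume growth, test-function method}
\begin{document}
\begin{abstract}
Let $M$ be a complete noncompact Riemannian manifold.
Qin and Sun showed that each of the inequalities $-\Delta_pu\ge u^q$ and $u_t-\Delta_pu\ge u^q$ has only the trivial nonnegative global weak solution when an associated integral of the volume function diverges.
We give a short proof of both theorems, for the same exponents and solution classes.
Each follows from one insertion of an explicit bounded test function, a superposition of cutoffs indexed by dyadic heights of the solution.
There is no iteration over scales, and singular and degenerate diffusion are treated together.
The proof also bounds the local mass of a global parabolic supersolution by a negative power of the volume integral.
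\end{abstract}
\maketitle

\section{Introduction}
On a complete manifold, slow growth of the volume of balls prevents a diffusion from balancing a power reaction.
We consider this effect for
\begin{equation}\label{eq:models}
 -\Delta_pu\ge u^q\quad\text{on }M,\qquad
 u_t-\Delta_pu\ge u^q\quad\text{on }M\times(0,\infty),\qquad u\ge0,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ and $p>1$.
Qin and Sun~\cite{QS26} recently established Liouville theorems for both problems under integral conditions on the volume alone.
The purpose of this paper is to simplify their proofs.

\subsection{Elliptic background}
A general account of nonexistence by test functions is given by Mitidieri and Pohozaev~\cite{MP01}.
For $p=2$ on manifolds, the work of Grigor'yan and Kondratiev~\cite{GK10} and of Grigor'yan and Sun~\cite{GS14} led to the sharp pointwise condition
$V(R)\le CR^{2q/(q-1)}(\log R)^{1/(q-1)}$ on the ball volume $V(R)$.
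Quasilinear versions are due to Mastrolia, Monticelli and Punzo~\cite{MMP15} and to Sun~\cite{Sun16}.
Grigor'yan, Sun and Verbitsky~\cite{GSV20} conjectured that, for $p=2$, it suffices that $\int^\infty R^{2q-1}V(R)^{1-q}\dd R$ diverge.

On weighted graphs, Gu, Hao, Huang and Sun~\cite{GHHSa,GHHSb} proved this statement and its $p$-Laplacian analogue by decomposing the current of a Green function into paths.
The manifold theorem for all $p>1$ is \cite[Theorem~7.1]{QS26}.
Qin, Sun and Xiao~\cite{QSX26} apply the method of that paper to reactions involving the gradient.
Cheng~\cite{Cheng26} treats the fractional Laplacian by estimating Green potentials in bounded domains.

\subsection{Parabolic background}
The parabolic problem goes back to Fujita~\cite{Fujita}.
Pointwise volume conditions on manifolds, including logarithmic corrections, were found by Mastrolia, Monticelli and Punzo~\cite{MMP17} and extended by von Criegern, Grillo and Monticelli~\cite{CGM25}.
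For $p=2$ on graphs, Gu, Hao, Huang and Sun~\cite{GHHSc} obtained an integral criterion from heat kernels, resolvents and flow decomposition.
The integral criterion for the $p$-Laplacian on an arbitrary complete manifold is \cite[Theorem~8.1]{QS26}.

\subsection{Results and solution classes}
Let $M$ be a smooth connected complete noncompact Riemannian manifold without boundary, with volume measure $\mu$.
Fix $o\in M$ and put
\[
 r(x)=\operatorname{dist}(o,x),\qquad B_R=\{r<R\},\qquad V(R)=\mu(B_R),\qquad d=q-p+1.
\]
Closed balls are compact, and $|\nabla r|\le1$ almost everywhere.
We write $X=|\nabla u|^{p-2}\nabla u$, with $X=0$ where $\nabla u=0$.
The letter $C$ denotes constants that depend only on $p$ and $q$.
For $\rho>0$ set
\[
 \cE(\rho)=\int_\rho^\infty\frac{R^{pq/(p-1)-1}}{V(R)^{d/(p-1)}}\dd R,\qquad
 \cP(\rho)=\int_\rho^\infty\frac{R^{p-1}}{V(R)^{d}}\dd R.
\]
Both integrands are locally bounded on $(0,\infty)$, so divergence for one $\rho$ implies divergence for all $\rho$.
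A negative power of $\infty$ is read as zero.

\begin{theorem}[Elliptic criterion]\label{thm:E}
Let $p>1$ and $q>p-1$. Suppose that $0\le u\in W^{1,p}_{\loc}(M)\cap L^q_{\loc}(M)$ and
\begin{equation}\label{eq:Eweak}
 \int_Mu^q\zeta\dd\mu\le\int_M\langle X,\nabla\zeta\rangle\dd\mu
 \qquad(0\le\zeta\in C_c^\infty(M)).
\end{equation}
Then, for every $L>0$,
\begin{equation}\label{eq:Ebound}
 \int_{B_L}u^q\dd\mu\le C\,\cE(2L)^{-(p-1)/d}.
\end{equation}
In particular, if $\cE(R_0)=\infty$ for some $R_0>0$, then $u=0$ almost everywhere.
\end{theorem}

\begin{theorem}[Parabolic criterion]\label{thm:P}
Let $p>1$ and $q>\max\{1,p-1\}$. Suppose that
\[
 0\le u\in L^q_{\loc}(M\times(0,\infty))\cap L^p_{\loc}((0,\infty);W^{1,p}_{\loc}(M))
\]
and
\begin{equation}\label{eq:Pweak}
 \iint u^q\zeta\dd\mu\dd t\le\iint\bigl(\langle X,\nabla\zeta\rangle-u\,\partial_t\zeta\bigr)\dd\mu\dd t
 \qquad(0\le\zeta\in C_c^\infty(M\times(0,\infty))).
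\end{equation}
Then, for every $L>0$ and almost every $t>0$,
\begin{equation}\label{eq:Pbound}
 \int_{B_L}u(x,t)\dd\mu\le C\,\cP(2L)^{-1/d}.
\end{equation}
In particular, if $\cP(R_0)=\infty$ for some $R_0>0$, then $u=0$ almost everywhere, and the Cauchy problem for $u_t-\Delta_pu=u^q$ has no global solution in this class whose local $L^1$ initial trace is nonzero.
\end{theorem}

The vanishing assertions are Theorems~7.1 and~8.1 of \cite{QS26}.
For $p=2$ they contain Theorems~1.1 and~1.2 of that paper, since classical supersolutions satisfy \eqref{eq:Pweak}.
An estimate of the form \eqref{eq:Ebound} also comes out of the proof there.
The bound \eqref{eq:Pbound} on time slices does not appear in \cite{QS26}; for $p=2$, a counterpart on graphs follows from \cite{GHHSc}.

\subsection{The common mechanism and its antecedents}
The proof in \cite{QS26} tests twice at every dyadic scale, with $(u+\varepsilon)^{-\theta}\phi^s$ and with $\phi^s$.
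Several H\"older inequalities and the limit $\varepsilon\downarrow0$ then give an upper bound for the mass of $u^q$ and a lower bound for its increment.
A lemma on nonlinear recurrences converts these bounds into a convergent series.
The parabolic case requires a second recurrence lemma, with two exponents, and for $1<p<2$ a selection of scales that makes the cylinders nested.

None of these steps is needed here.
We multiply a cutoff of radius $R_\lambda$ by a function of $u/\lambda$ that decreases from $2$ to $1$.
The product detects the whole reaction term, and the decreasing factor pays for the gradient of the cutoff.
After normalization, the error is $\lambda^q(1+u/\lambda)^m$ with $m<q$.
The main observation is that these errors form a geometric series over the dyadic heights $\lambda\le u$, with sum at most $Cu^q$.
Any number of heights can therefore be superposed in one test function, with a constant independent of their number.
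The superposition has size $S=\sum_\lambda\lambda^dR_\lambda^p$ near $o$, and the volume integral tells how large $S$ can be made.
Since the errors are separated by the values of $u$ rather than by position, the cylinders need not be nested.

Several ingredients are borrowed.
Test functions built from $(1+u/\lambda)^{-\theta}$ are familiar from equations with measure data~\cite{KM94,BDGO97}.
High powers of a cutoff are standard~\cite{MP01}, and averages of cutoffs over many radii appear in~\cite{GS14}.
Splitting at a height and then summing over heights is the device behind the Marcinkiewicz interpolation theorem.
The time length $R^p\lambda^{2-p}$ is DiBenedetto's intrinsic scaling~\cite{DiB93}; with $\lambda=1/V(2R)$ it is the one used in \cite{QS26}.
The approximation arguments in Lemmas~\ref{lem:test} and~\ref{lem:steklov} are standard and parallel those of \cite{QS26}.

Section~2 constructs the test function.
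Sections~3 and~4 insert it into the elliptic and parabolic inequalities.
Section~5 records two complements.

\section{A pointwise estimate and the choice of radii}
\subsection{The test function}
Fix $m$, depending only on $p$ and $q$, such that $p-1<m<q$, and such that $m>1$ if $q>1$. Put
\[
 \theta=\frac m{p-1}-1>0,\qquad s=\frac q{q-m}>1,\qquad h(z)=1+(1+z)^{-\theta}\quad(z\ge0).
\]
Then $1\le h\le2$ and $h'(z)=-\theta(1+z)^{-m/(p-1)}$.

Let $L>0$. By a \emph{family} we mean a nonempty finite set $J\subset\{2^j:j\in\mathbb Z\}$ of heights, together with a radius $R_\lambda\ge2L$ for each $\lambda\in J$.
Given a family, set
\[
 S=\sum_{\lambda\in J}\lambda^dR_\lambda^p,\qquad T_\lambda=R_\lambda^p\lambda^{2-p},\qquad
 \phi_\lambda(r,t)=R_\lambda\Bigl(1-\frac r{R_\lambda}-\frac t{T_\lambda}\Bigr)_+.
\]
For real variables $r,t,v\ge0$ define
\begin{equation}\label{eq:Phi}
 \boxed{\ Z(r,t,v)=\frac1{2S}\sum_{\lambda\in J}\lambda^d\phi_\lambda(r,t)^p\,h(v/\lambda),\qquad\Phi=Z^s.\ }
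\end{equation}
We shall also use
\[
 \Psi(r,t,v)=\int_0^v\Phi(r,t,z)\dd z,\qquad
 \chi_\lambda=\ind_{\{r<R_\lambda,\ t<T_\lambda\}},\qquad
 G(r,t)=\sum_{\lambda\in J}\lambda^q\chi_\lambda.
\]
Since $p>1$ and $s>1$, the function $\Phi$ is $C^1$ with bounded first derivatives.
It vanishes when $r\ge\max R_\lambda$ or $t\ge\max T_\lambda$.
From $\phi_\lambda\le R_\lambda$, and from $\phi_\lambda(r,0)\ge R_\lambda/2$ for $r\le L$, we get
\begin{equation}\label{eq:size}
 0\le Z\le1,\qquad\Phi(r,0,v)\ge c_0:=2^{-(p+1)s}\quad\text{for }r\le L.
\end{equation}

\begin{lemma}[Pointwise estimate]\label{lem:point}
There is a constant $K=K(p,q)>0$ such that, for every family and all $r,t,v,y\ge0$,
\begin{align}
 |\Phi_r|\,y^{p-1}+\Phi_v\,y^p&\le\frac K{2S}\,(v^q\Phi+G),\label{eq:space}\\
 |\Psi_t|&\le\frac K{2S}\,(v^q\Phi+G)\qquad\text{if }q>1.\label{eq:time}
\end{align}
\end{lemma}
\begin{proof}
Put
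\[
 E=Z^{s-1}\sum_{\lambda\in J}\lambda^q(1+v/\lambda)^m\chi_\lambda.
\]
We show that both left-hand sides are at most $CE/S$, and then that $E\le C(v^q\Phi+G)$.

\emph{The spatial term.}
For $a,b>0$ and $x\ge0$ we have $ax^{p-1}-bx^p\le a^pb^{1-p}$, because the left side is positive only if $x<a/b$.
Taking $x=\phi_\lambda y$ gives
\begin{equation}\label{eq:young}
 2p(\phi_\lambda y)^{p-1}-\frac\theta\lambda(1+v/\lambda)^{-m/(p-1)}(\phi_\lambda y)^p
 \le C\lambda^{p-1}(1+v/\lambda)^m\chi_\lambda.
\end{equation}
Multiply by $\lambda^d/(2S)$ and sum over $J$.
Since $|\partial_r\phi_\lambda^p|\le p\phi_\lambda^{p-1}$ and $h\le2$, the resulting left side is at least $|Z_r|y^{p-1}+Z_vy^p$.
Multiplying by $sZ^{s-1}$ and using $d+p-1=q$, we bound the left side of \eqref{eq:space} by $CE/S$.

\emph{The temporal term.}
We have $|\partial_t\phi_\lambda^p|\le pR_\lambda^pT_\lambda^{-1}\chi_\lambda=p\lambda^{p-2}\chi_\lambda$.
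Also $Z(r,t,z)\le2Z(r,t,v)$ for every $z\ge0$, since $1\le h\le2$.
Therefore
\[
 |\Psi_t|\le v\cdot s(2Z)^{s-1}\cdot\frac pS\sum_{\lambda\in J}\lambda^{q-1}\chi_\lambda\le\frac CS\,E.
\]
The last step uses $v/\lambda\le(1+v/\lambda)^m$, which holds because $m>1$ when $q>1$.

\emph{Summation over heights.}
Let $w=Z^{s/q}v$, so that $w^q=v^q\Phi$.
Since $s-1=ms/q$ and $Z\le1$,
\begin{equation}\label{eq:w}
 Z^{s-1}(1+v/\lambda)^m=(Z^{s/q}+w/\lambda)^m\le(1+w/\lambda)^m.
\end{equation}
Separate the heights $\lambda>w$ from the heights $\lambda\le w$.
The heights are distinct powers of $2$ and $m<q$, so
\[
 E\le2^mG+2^mw^m\sum_{\lambda\in J,\ \lambda\le w}\lambda^{q-m}\le2^mG+\frac{2^m}{1-2^{m-q}}\,w^q.\qedhere
\]
\end{proof}

\subsection{From an integral to a family}
From now on, $K$ is the constant of Lemma~\ref{lem:point}.

\begin{lemma}[Choice of radii]\label{lem:radii}
Let $\Lambda:[2L,\infty)\to(0,\infty)$ be measurable, and suppose that
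\[
 p\int_{2L}^\infty R^{p-1}\Lambda(R)^d\dd R>2^dK.
\]
Then there is a family with $S>K$ and $\lambda\le\Lambda(R_\lambda)$ for all $\lambda\in J$.
\end{lemma}
\begin{proof}
For each dyadic height $\lambda$ let $\rho_\lambda=\sup\{R\ge2L:\lambda\le\Lambda(R)\}\in[0,\infty]$, with $\sup\emptyset=0$.
Given $R\ge2L$, some dyadic $\lambda$ satisfies $\lambda\le\Lambda(R)<2\lambda$, and then $R\le\rho_\lambda$. Hence
\[
 \Lambda(R)^d\le2^d\sum_\lambda\lambda^d\,\ind_{\{R\le\rho_\lambda\}}.
\]
Integration against $pR^{p-1}\dd R$ gives $\sum_\lambda\lambda^d\rho_\lambda^p>K$.
This strict inequality persists if we keep sufficiently many, but finitely many, nonzero terms and approximate each supremum by an element $R_\lambda$ of its defining set.
\end{proof}

\section{Proof of the elliptic criterion}
\subsection{Bounded test functions}
In the next lemma $N$ is either $M$ or $M\times(0,\infty)$, and $\nabla$ is the gradient along $M$.

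\begin{lemma}\label{lem:test}
Let $f\in L^1_{\loc}(N)$, and let $Y\in L^{p/(p-1)}_{\loc}(N)$ be a vector field tangent to $M$.
If $\int_Nf\zeta\le\int_N\langle Y,\nabla\zeta\rangle$ for all $0\le\zeta\in C_c^\infty(N)$, then this also holds for every bounded compactly supported $\zeta\ge0$ with $\nabla\zeta\in L^p(N)$.
\end{lemma}
\begin{proof}
By a partition of unity we may assume that $\zeta$ is supported in one chart, of product form if $N=M\times(0,\infty)$.
Its mollifications are nonnegative, uniformly bounded and supported in a fixed compact set.
They converge to $\zeta$ almost everywhere, and their gradients along $M$ converge in $L^p$.
Dominated convergence and H\"older's inequality give the claim.
\end{proof}

\subsection{The test}
\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $\eta>0$ be any number with $p\,\eta^{d/(p-1)}\cE(2L)>2^dK$.
Lemma~\ref{lem:radii} applies to $\Lambda(R)=(\eta R^p/V(R))^{1/(p-1)}$.
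It gives a family with $S>K$ and $\lambda^{p-1}V(R_\lambda)\le\eta R_\lambda^p$, so that
\[
 \int_MG(r,0)\dd\mu=\sum_{\lambda\in J}\lambda^qV(R_\lambda)\le\eta S.
\]
By Lemma~\ref{lem:test} we may insert $\zeta=\Phi(r,0,u)$ into \eqref{eq:Eweak}.
The chain rule gives $\nabla\zeta=\Phi_r\nabla r+\Phi_v\nabla u$, whence
\begin{equation}\label{eq:chain}
 \langle X,\nabla\zeta\rangle\le|\Phi_r|\,|\nabla u|^{p-1}+\Phi_v\,|\nabla u|^p.
\end{equation}
Thus \eqref{eq:space} yields
\[
 \int_Mu^q\zeta\dd\mu\le\frac K{2S}\Bigl(\int_Mu^q\zeta\dd\mu+\eta S\Bigr)
 \le\frac12\int_Mu^q\zeta\dd\mu+\frac{K\eta}2.
\]
The integral is finite and can be absorbed.
By \eqref{eq:size} we obtain $c_0\int_{B_L}u^q\dd\mu\le K\eta$.
Taking the infimum over $\eta$ proves \eqref{eq:Ebound}.
If $\cE(R_0)=\infty$, the right side of \eqref{eq:Ebound} is zero for every $L$, so $u=0$ almost everywhere.
\end{proof}

\section{Proof of the parabolic criterion}
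\subsection{Admissibility after a positive time}
Let $u$ be as in Theorem~\ref{thm:P}.
The function $U(t)=\int_{B_L}u(x,t)\dd\mu$ is locally integrable on $(0,\infty)$.
Fix a Lebesgue point $a>0$ of $U$.
For a function $g\ge0$ and $t>a$, write
\[
 \Phi[g](x,t)=\Phi(r(x),t-a,g(x,t)),
\]
and use the same notation for $\Psi$ and for the partial derivatives of $\Phi$ and $\Psi$.
Double integrals below are taken over $M\times(a,\infty)$ with respect to $\mathrm d\mu\dd t$.
Their integrands vanish outside the compact set $Q=\overline{B}_{\max R_\lambda}\times[a,a+\max T_\lambda]$.

For smooth $u$, the following inequality results from multiplying by $\Phi[u]$ and integrating by parts.
In the weak class we first average in time.

\begin{lemma}\label{lem:steklov}
For every family,
\begin{equation}\label{eq:tested}
 c_0U(a)+\iint u^q\Phi[u]\le\iint\Bigl(\bigl\langle X,\nabla(\Phi[u])\bigr\rangle-\Psi_t[u]\Bigr).
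\end{equation}
\end{lemma}
\begin{proof}
For $\tau>0$ let $g_\tau(x,t)=\tau^{-1}\int_t^{t+\tau}g(x,\sigma)\dd\sigma$ be the Steklov average of $g$.
Averaging \eqref{eq:Pweak} over time translates of $\zeta$ shows that
$(u^q)_\tau-\partial_tu_\tau\le-\operatorname{div}X_\tau$ in distributions.
Here $\partial_tu_\tau=(u(\cdot,t+\tau)-u(\cdot,t))/\tau$ is locally integrable.
Lemma~\ref{lem:test} therefore allows the test function $\ind_{\{t>a\}}\Phi[u_\tau]$.
For almost every $x$, the function $u_\tau(x,\cdot)$ is locally absolutely continuous, and
\[
 \Phi[u_\tau]\,\partial_tu_\tau=\partial_t(\Psi[u_\tau])-\Psi_t[u_\tau].
\]
Integrating this identity in time, we find
\[
 \int_M\Psi(r,0,u_\tau(\cdot,a))\dd\mu+\iint(u^q)_\tau\Phi[u_\tau]
 \le\iint\Bigl(\bigl\langle X_\tau,\nabla(\Phi[u_\tau])\bigr\rangle-\Psi_t[u_\tau]\Bigr).
\]
By \eqref{eq:size}, the first term is at least $c_0\tau^{-1}\int_a^{a+\tau}U\dd t$, which tends to $c_0U(a)$ as $\tau\downarrow0$.

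On $Q$ we have $u_\tau\to u$ and $(u^q)_\tau\to u^q$ in $L^1$, $\nabla u_\tau\to\nabla u$ in $L^p$, and $X_\tau\to X$ in $L^{p/(p-1)}$.
Along a subsequence, $u_\tau\to u$ almost everywhere as well.
Since $\Phi$ and its first derivatives are bounded and continuous, $\Phi[u_\tau]\to\Phi[u]$ boundedly almost everywhere, and
\[
 \nabla(\Phi[u_\tau])=\Phi_r[u_\tau]\nabla r+\Phi_v[u_\tau]\nabla u_\tau\longrightarrow\nabla(\Phi[u])\quad\text{in }L^p(Q).
\]
Finally, $\Psi_t$ is Lipschitz in $v$, so $\Psi_t[u_\tau]\to\Psi_t[u]$ in $L^1(Q)$.
Passing to the limit gives \eqref{eq:tested}.
\end{proof}

\subsection{The test}
\begin{proof}[Proof of Theorem~\ref{thm:P}]
Let $\eta>0$ be any number with $p\,\eta^d\,\cP(2L)>2^dK$.
Lemma~\ref{lem:radii} applies to $\Lambda(R)=\eta/V(R)$.
It gives a family with $S>K$ and $\lambda V(R_\lambda)\le\eta$, so that
\[
 \iint G(r,t-a)=\sum_{\lambda\in J}\lambda^qT_\lambda V(R_\lambda)
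 =\sum_{\lambda\in J}\lambda^dR_\lambda^p\cdot\lambda V(R_\lambda)\le\eta S.
\]
The chain rule \eqref{eq:chain} holds for $\zeta=\Phi[u]$.
Inserting \eqref{eq:space} and \eqref{eq:time} into \eqref{eq:tested}, we get
\[
 c_0U(a)+\iint u^q\Phi[u]\le\frac KS\Bigl(\iint u^q\Phi[u]+\eta S\Bigr)\le\iint u^q\Phi[u]+K\eta.
\]
The double integral is finite, so $c_0U(a)\le K\eta$.
Taking the infimum over $\eta$ proves \eqref{eq:Pbound} at every Lebesgue point of $U$.
If $\cP(R_0)=\infty$, then $u=0$ almost everywhere on $B_L\times(0,\infty)$ for every $L$.
Any local $L^1$ initial trace of $u$ is then zero.
\end{proof}

\section{Initial data and the annular criterion}
\subsection{A necessary condition on initial data}
If $u$ in Theorem~\ref{thm:P} has a local $L^1$ initial trace $u_0$, then letting $t\downarrow0$ in \eqref{eq:Pbound} gives
\[
 \int_{B_L}u_0\dd\mu\le C\,\cP(2L)^{-1/d}\qquad(L>0).
\]
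Thus the volume integral restricts the data of global solutions even when it converges.
On $\R^n$ with $q>p-1+p/n$, the right side is a constant multiple of $L^{n-p/d}$.
For $p=2$ this is the classical necessary condition that follows from the work of Baras and Pierre~\cite{BP85}.

\subsection{Volumes of annuli}
Qin and Sun also give an elliptic criterion in terms of annuli \cite[Corollary~3.2 and Section~7.2]{QS26}.
It follows from the same test function, with disjointness of the annuli in place of the geometric series.

\begin{corollary}[Annular criterion]
Let $R_*>0$, $R_k=4^kR_*$ and $A_k=\{R_k<r<2R_k\}$. If
\[
 \sum_{k=0}^\infty R_k^{pq/(p-1)}\mu(A_k)^{-d/(p-1)}=\infty,
\]
then every $u$ as in Theorem~\ref{thm:E} vanishes almost everywhere.
\end{corollary}
\begin{proof}
Fix $L,\eta>0$, and put $\lambda_k=(\eta R_k^p/\mu(A_k))^{1/(p-1)}$ and $\phi_k=\min\{R_k,(2R_k-r)_+\}$.
By hypothesis, the sum $S=\sum\lambda_k^dR_k^p$ over a finite set of indices with $R_k\ge L$ can be made arbitrarily large.
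Summing over such a set, test \eqref{eq:Eweak} with
\[
 \zeta=Z^s,\qquad Z=\frac1{2S}\sum_k\lambda_k^d\phi_k^p\,h(u/\lambda_k).
\]
Here $0\le Z\le1$, $Z\ge1/2$ on $B_L$, and $|\nabla\phi_k|\le\ind_{A_k}$ almost everywhere.
Outside $A_k$, the $k$th term therefore contributes nonpositively to $\langle X,\nabla\zeta\rangle$.
On $A_k$ we use \eqref{eq:young} and \eqref{eq:w}, with $w=Z^{s/q}u$.
Since $m<q$ and the annuli are disjoint,
\[
 \langle X,\nabla\zeta\rangle\le\frac CS\sum_k(\lambda_k+w)^q\ind_{A_k}
 \le\frac CS\Bigl(u^q\zeta+\sum_k\lambda_k^q\ind_{A_k}\Bigr).
\]
The last sum has integral $\eta S$.
For large $S$, absorption gives $\int_{B_L}u^q\dd\mu\le C\eta$.
As $\eta$ and $L$ are arbitrary, $u=0$ almost everywhere.
\end{proof}

\end{document}
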